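\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\JJ}{\boldsymbol{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tr}[1]{\left[#1\right]_0^1}

\title{The multiclass network equilibrium problem with few vertices and many classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several classes of nonatomic players travel through a graph, and each class has its own affine cost function on each arc. Meunier and Pradeau showed that an equilibrium can be computed in polynomial time when both the number of vertices and the number of classes are fixed. We determine when the hypothesis on the classes can be dropped. On two vertices, and in particular on parallel links, we compute an exact equilibrium in polynomial time for any number of classes. The algorithm also handles arbitrary nondecreasing costs, with a running time polynomial in the number of digits of precision. On three vertices, the problem is PPAD-complete. More generally, on the graphs obtained from a fixed simple directed graph $H$ by duplicating arcs, the problem is polynomially solvable if $H$ has at most one path from any vertex to any other, and is PPAD-complete otherwise.
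\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Context}
Traffic on a congested network is commonly described by the equilibrium of \citet{Wa52}, in which no user gains by changing route. If all users perceive the same costs, the equilibria are the optimal solutions of a convex program \citep{BMW56}. Multiclass models, which go back to \citet{Da72}, give each type of user its own cost functions. The convex program is then lost, even when these functions are affine.

For affine costs, \citet{MP19} found an algorithm that is polynomial when both the number of vertices and the number of classes are fixed. The first hypothesis cannot be dropped unless all of PPAD is polynomially solvable: \citet{KW20} proved the problem PPAD-complete, by a reduction with two classes and a graph of unbounded size. This paper deals with the second hypothesis.

\subsubsection*{Model}
The network is a directed graph $D=(V,A)$, in which parallel arcs are allowed. Paths are directed and do not repeat vertices. There is a finite set $K$ of \emph{classes}. Class $k$ has an origin $s^k$, a destination $t^k\neq s^k$ reachable from $s^k$, a rational \emph{demand} $d^k>0$, and a nondecreasing cost function $c_a^k:\R_+\to\R_+$ for each arc $a$.

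Each class $k$ splits its demand among the $s^k$-$t^k$ paths. We write $x_a^k$ for the amount that it sends through the arc $a$, and we call $\xx=(x_a^k)_{a\in A,k\in K}$ a \emph{multiflow}. The \emph{load} of $a$ is $x_a=\sum_{k\in K}x_a^k$. A path $P$ costs $\sum_{a\in P}c_a^k(x_a)$ to class $k$. The multiflow is an \emph{equilibrium} if every class uses only paths that are cheapest for it. An equilibrium exists whenever the cost functions are continuous \citep{Sc73,Mi00}. Computing one is the \emph{Multiclass Network Equilibrium Problem}.

The costs are \emph{affine} if $c_a^k(x)=\alpha_a^kx+\beta_a^k$, where $\alpha_a^k>0$ and $\beta_a^k\geq0$ are rational numbers written in binary. With affine costs, the problem belongs to the class PPAD of \citet{Pa94}; see \citet{MP19} and \citet{FHHH24}.

The \emph{skeleton} of $D$ is the simple directed graph obtained by deleting the loops and merging the arcs that have the same tail and the same head. The arcs merged into one form a \emph{bundle}. A directed graph is \emph{unipathic} if it has at most one path from any vertex to any other. Directed cycles and trees with arcs in both directions are examples.

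\subsubsection*{Contribution}
Our first result is a polynomial algorithm for parallel links with affine costs and any number of classes (Theorem~\ref{thm:parallel}). On $m$ parallel links, the algorithm of Meunier and Pradeau solves $O((|K|^2m)^{|K|})$ systems of linear inequalities. Ours solves polynomially many minimum-cost flow problems and one linear program. It discretizes the possible loads of each arc, computes an equilibrium of the discretized game, and refines the discretization where this equilibrium lies. The discretized equilibrium can be far from the true one. We show, however, that it is close on at least one arc, and that this is enough for fast convergence. The method does not need affine costs: it applies to all nondecreasing cost functions, and accesses them through comparisons only (Theorem~\ref{thm:general}).

Our second result is that one more vertex makes the problem PPAD-complete (Theorem~\ref{thm:hard}). This holds even if all classes have unit demand and share their origin and their destination.

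The two results yield a dichotomy. For a fixed skeleton, the problem with affine costs is polynomially solvable if the skeleton is unipathic, and PPAD-complete otherwise (Theorem~\ref{thm:dichotomy}). Together with earlier work, they also settle its complexity under every pair of bounds on the numbers of vertices and of classes (Corollary~\ref{cor:bounds}).

Our algorithm is not strongly polynomial, and we leave open whether a strongly polynomial one exists.

\subsubsection*{Related works}
Besides the algorithm of \citet{MP19}, the closest positive result that we know is due to \citet{GMT11}. They give a convex potential for parallel links when all the $\beta_a^k$ are zero. For \emph{atomic splittable} games, in which each class acts as a single player, \citet{HT22} solve the parallel-link case with affine costs in polynomial time, and \citet{Ha26} extends this to polymatroids. As we do, these last two papers discretize the game and recover an exact solution at the end. They rely on the proximity of the equilibria at two consecutive scales, with a bound independent of the costs. Remark~\ref{rem:example} shows that there is no such proximity in our setting.

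Two ingredients of our algorithm are classical. We compare two multiflows through the set of arcs whose load has increased, as in the proofs that equilibrium loads on parallel links are unique \citep{Mi00,Ko04,Mi05}. We solve the discretized game by an ascending auction, in the spirit of \citet{DGS86}.

The combination of monotonicity and flow conservation that we exploit also occurs in the ARRIVAL problem, for which \citet{FK26} recently gave a polynomial algorithm. Polynomial algorithms have also just been obtained for fixed points of contractions, in the $\ell_p$ norm with $p$ even by \citet{DFZ26}, and in the $\ell_\infty$ norm by OpenAI (see the account by \citealp{Fe26}). We do not use these results.

On the negative side, \citet{GHKMW25} show PPAD-hardness on parallel links in a different model, where the cost of an arc may depend on the loads of other arcs. Our reduction starts from the \textsc{Pure-Circuit} problem of \citet{DFHM24}. The idea of letting players simulate truncated linear gates comes from \citet{DGP09} and \citet{CDT09}.

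\subsubsection*{Structure of the paper}
Section~\ref{sec:properties} defines a discretized notion of equilibrium on parallel links and compares it with the exact one. Section~\ref{sec:poly} contains the algorithm: it is described in Section~\ref{subsec:algo}, analyzed in Sections~\ref{subsec:coarse}--\ref{subsec:round}, and extended to general costs in Section~\ref{subsec:general}. Section~\ref{sec:hard} proves PPAD-completeness. The dichotomy is deduced in Section~\ref{sec:dichotomy}.

\section{Properties of the equilibrium on parallel links}\label{sec:properties}

In this section and in the next one, all arcs go from a vertex $s$ to a vertex $t$, and all classes travel from $s$ to $t$. We set $m=|A|$ and $\Lambda=\sum_{k\in K}d^k$. A multiflow is now a nonnegative family $(x_a^k)$ with $\sum_{a\in A}x_a^k=d^k$ for every $k$. It is an equilibrium if and only if
$$x_a^k>0\quad\Longrightarrow\quad c_a^k(x_a)\leq c_b^k(x_b)\ \text{ for all }b\in A.$$

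We relax this condition by replacing each load with an interval. A \emph{box} is a family $\JJ=(J_a)_{a\in A}$ of intervals $J_a=[\ell_a,u_a]\subseteq[0,\Lambda]$. We write $|J_a|=u_a-\ell_a$, and we call $\|\JJ\|=\max_{a\in A}|J_a|$ the \emph{width} of the box. A pair $(a,k)$ is \emph{admissible} for $\JJ$ if
$$c_a^k(\ell_a)\leq c_b^k(u_b)\quad\text{for all }b\in A.$$
A multiflow $\xx$ \emph{fits} $\JJ$ if $x_a\in J_a$ for every arc $a$, and if $x_a^k=0$ for every pair $(a,k)$ that is not admissible.

For $\Gamma\geq1$, we say that the costs are \emph{$\Gamma$-regular} if there is a $\mu>0$ such that
$$\mu(y-x)\leq c_a^k(y)-c_a^k(x)\leq\Gamma\mu(y-x)\quad\text{for all $a$, all $k$, and all }0\leq x\leq y\leq\Lambda.$$
Affine costs are $\Gamma$-regular, with $\Gamma$ the ratio of the largest slope to the smallest one.

The next proposition is the basis of the algorithm. It says that if a multiflow fits a box, then some interval of the box is near the equilibrium load and is not too short.

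\begin{proposition}\label{prop:near}
Suppose that the costs are $\Gamma$-regular, and let $\bar\xx$ be an equilibrium. If some multiflow fits a box $\JJ$ of positive width, then there is an arc $a$ such that
$$\dist(\bar x_a,J_a)\leq|J_a|\qquad\text{and}\qquad|J_a|\geq\frac{\|\JJ\|}{4(2\Gamma)^{m-1}}.$$
\end{proposition}

\begin{proof}
Let $\xx$ fit $\JJ$. For each arc $a$, set $\rho_a=\max\{|\ell_a-\bar x_a|,|u_a-\bar x_a|\}$. We have
\begin{equation}\label{eq:rho}
|J_a|/2\leq\rho_a\leq\dist(\bar x_a,J_a)+|J_a|.
\end{equation}
Number the arcs so that $\rho_{a_1}\geq\cdots\geq\rho_{a_m}$. Let $r$ be the smallest index such that $r=m$ or $\rho_{a_{r+1}}\leq\rho_{a_r}/(2\Gamma)$. Set $B=\{a_1,\ldots,a_r\}$ and $\tau=\rho_{a_r}$. Then $\rho_a\geq\tau$ for $a\in B$, and $\rho_a\leq\tau/(2\Gamma)$ for $a\notin B$. Moreover, the minimality of $r$ gives
$$\tau\geq\frac{\rho_{a_1}}{(2\Gamma)^{m-1}}\geq\frac{\|\JJ\|}{2(2\Gamma)^{m-1}}>0.$$
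If some $a\in B$ satisfies $\dist(\bar x_a,J_a)\leq|J_a|$, then $|J_a|\geq\rho_a/2\geq\tau/2$ by~\eqref{eq:rho}, and we are done.

Suppose that there is no such arc. By~\eqref{eq:rho} again, $\dist(\bar x_a,J_a)>\rho_a/2\geq\tau/2$ for all $a\in B$. Hence $B$ is the union of
$$B^+=\{a\in B:\ \ell_a>\bar x_a+\tau/2\}\qquad\text{and}\qquad B^-=\{a\in B:\ u_a<\bar x_a-\tau/2\}.$$
We reach a contradiction by showing that both sets are empty.

Let $K^+$ be the set of classes that use an arc of $B^+$ in $\xx$. Take $k\in K^+$, an arc $a\in B^+$ with $x_a^k>0$, and any arc $b\notin B^+$. Since $b\in B^-$ or $b\notin B$, we have $u_b\leq\bar x_b+\tau/(2\Gamma)$. Regularity and the admissibility of $(a,k)$ give
$$c_a^k(\bar x_a)<c_a^k(\ell_a)-\mu\tau/2\leq c_b^k(u_b)-\mu\tau/2\leq c_b^k(\bar x_b).$$
So $\bar x_b^k=0$. Thus, in $\bar\xx$, the classes of $K^+$ send all their demand through $B^+$, and
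$$\sum_{a\in B^+}x_a\leq\sum_{k\in K^+}d^k\leq\sum_{a\in B^+}\bar x_a.$$
As $x_a\geq\ell_a>\bar x_a$ for every $a\in B^+$, the set $B^+$ is empty.

Let now $K^-$ be the set of classes that use an arc of $B^-$ in $\bar\xx$. Take $k\in K^-$, an arc $b\in B^-$ with $\bar x_b^k>0$, and any arc $a\notin B^-$. We have $\ell_a\geq\bar x_a-\tau/(2\Gamma)$. Regularity and the equilibrium condition give
$$c_b^k(u_b)<c_b^k(\bar x_b)-\mu\tau/2\leq c_a^k(\bar x_a)-\mu\tau/2\leq c_a^k(\ell_a).$$
So $(a,k)$ is not admissible, and $x_a^k=0$. Therefore
$$\sum_{b\in B^-}\bar x_b\leq\sum_{k\in K^-}d^k\leq\sum_{b\in B^-}x_b.$$
As $x_b\leq u_b<\bar x_b$ for every $b\in B^-$, the set $B^-$ is empty as well.
\end{proof}

\begin{remark}\label{rem:example}
The other intervals may be far from the equilibrium loads. Take three arcs $a,b_1,b_2$, two classes of unit demand, and a number $M\geq2$. Class $k\in\{1,2\}$ has cost $Mx$ on $a$, cost $x+M-1/2$ on $b_k$, and cost $x+2M$ on $b_{3-k}$. The equilibrium loads are $(1,1/2,1/2)$. Now send class~$1$ on $a$ and class~$2$ on $b_2$. The loads are $(1,0,1)$, and this multiflow fits every box with $J_a=[1-1/M,1+1/M]$, $0\in J_{b_1}$, and $1\in J_{b_2}$. Such a box can have width $2/M$.
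\end{remark}

\section{A polynomial algorithm for parallel links}\label{sec:poly}

\subsection{The algorithm}\label{subsec:algo}

A \emph{grid} is a family $(\G_a)_{a\in A}$, where each $\G_a$ is a subdivision of $[0,\Lambda]$ into finitely many consecutive closed intervals of positive length with rational endpoints. A \emph{box of the grid} is a box $\JJ$ with $J_a\in\G_a$ for every $a$. A grid has exponentially many boxes, but one that is fitted by a multiflow can be found quickly.

\begin{proposition}\label{prop:coarse}
Consider nondecreasing costs and a grid with $n$ intervals in total. A box of the grid and a multiflow fitting it can be computed by solving at most $n$ minimum-cost flow problems and making $O(nm|K|)$ comparisons between costs at endpoints of the intervals. The flow problems have $m+|K|+2$ nodes, their costs are $0$ or $-1$, and their finite bounds are demands or endpoints of the intervals.
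\end{proposition}

Algorithm~\ref{algo:refine} applies this proposition repeatedly. It never discards an interval, since it cannot tell which intervals contain the equilibrium loads. It only halves those of the box just found.

\begin{algorithm}
\begin{algorithmic}
\State {\bf Input.} A parallel-link instance and a precision $\varepsilon\in(0,\Lambda]$
\State {\bf Output.} A box $\JJ$ with $\|\JJ\|\leq\varepsilon$ and a multiflow $\xx$ fitting it
\State $\G_a\leftarrow\{[0,\Lambda]\}$ for every $a\in A$
\Loop
\State Compute a box $\JJ$ of the grid and a multiflow $\xx$ fitting it (Proposition~\ref{prop:coarse})
\If{$\|\JJ\|\leq\varepsilon$}
\State \Return $(\JJ,\xx)$
\EndIf
\State For every $a\in A$, replace $J_a$ in $\G_a$ by its two halves
\EndLoop
\end{algorithmic}
\caption{Refinement algorithm}\label{algo:refine}
\end{algorithm}

An execution of the body of the loop is called a \emph{round}.

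\begin{proposition}\label{prop:rounds}
If the costs are $\Gamma$-regular, Algorithm~\ref{algo:refine} stops after at most
$$R=1+4m\left\lceil\log_2\frac{4(2\Gamma)^{m-1}\Lambda}{\varepsilon}\right\rceil$$
rounds. It solves at most $mR^2$ minimum-cost flow problems, and all endpoints in its grids are integer multiples of $2^{-R}\Lambda$.
\end{proposition}

For affine costs, a precise enough approximation determines an exact equilibrium.

\begin{proposition}\label{prop:round}
Suppose that $c_a^k(x)=\alpha_a^kx+\beta_a^k$, and that all the $\alpha_a^k$, $\beta_a^k$, and $d^k$ are nonnegative integers not larger than $U$. Set $N=m|K|+1$. Let $\xx$ be a multiflow such that
\begin{equation}\label{eq:approx}
x_a^k>0\quad\Longrightarrow\quad c_a^k(x_a)<c_b^k(x_b)+(NU)^{-N}\ \text{ for all }b\in A.
\end{equation}
Given $\xx$, an equilibrium can be computed by solving one linear program of polynomial size.
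\end{proposition}

These three propositions give our first main result.

\begin{theorem}\label{thm:parallel}
On parallel links with affine costs, the Multiclass Network Equilibrium Problem can be solved exactly in polynomial time, the number of classes being part of the input.
\end{theorem}

\begin{proof}
Multiplying all the $d^k$ and $\beta_a^k$ by a positive integer multiplies the equilibria by this integer. Multiplying all cost functions by a positive integer leaves them unchanged. We can thus assume that the data are integers not larger than some $U$, with $\log U$ polynomial in the size of the input. The costs are then $U$-regular, and $\Lambda\leq|K|U$.

Run Algorithm~\ref{algo:refine} with $\varepsilon=(NU)^{-N}/(3U)$, where $N=m|K|+1$. By Proposition~\ref{prop:rounds}, there are $O(m^2|K|\log(NU))$ rounds and all numbers have polynomial size, so this takes polynomial time. Let $(\JJ,\xx)$ be the output. If $x_a^k>0$, then for every arc $b$ we have
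$$c_a^k(x_a)\leq c_a^k(\ell_a)+U\varepsilon\leq c_b^k(u_b)+U\varepsilon\leq c_b^k(x_b)+2U\varepsilon.$$
Hence~\eqref{eq:approx} holds, and Proposition~\ref{prop:round} provides an equilibrium.
\end{proof}

In total, the algorithm solves $O(m^5|K|^2\log^2(m|K|U+1))$ minimum-cost flow problems and one linear program.

\subsection{Proof of Proposition~\ref{prop:coarse}}\label{subsec:coarse}

For a box $\JJ$, let $Q(\JJ)$ be the polytope of the nonnegative families $(x_a^k)$ that vanish on the pairs not admissible for $\JJ$ and satisfy
$$\sum_{a\in A}x_a^k\leq d^k\quad(k\in K),\qquad\qquad\ell_a\leq\sum_{k\in K}x_a^k\leq u_a\quad(a\in A).$$
A point of $Q(\JJ)$ that meets all demands is a multiflow fitting $\JJ$.

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
We maintain a box $\JJ$ of the grid with $Q(\JJ)\neq\emptyset$. At the start, $J_a$ is the first interval of $\G_a$ for every $a$, so that $Q(\JJ)$ contains the zero vector.

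An iteration goes as follows. For each class $k$, choose an arc $b(k)$ minimizing $c_b^k(u_b)$ over $b\in A$. The pair $(b(k),k)$ is admissible, because the costs are nondecreasing. Compute a point $\xx\in Q(\JJ)$ maximizing
$$\sum_{k\in K}x_{b(k)}^k.$$
This is a minimum-cost flow problem of the announced form, with a source, a node for each class, a node for each arc, and a sink. If $\xx$ meets all demands, we stop.

Otherwise, let $k$ be a class whose demand is not met, and set $b=b(k)$. The optimality of $\xx$ has two consequences.
\begin{enumerate}
\item[(i)] We have $x_b=u_b$. Otherwise we could increase $x_b^k$.
\item[(ii)] Every class $j$ with $x_b^j>0$ satisfies $b(j)=b$. Otherwise we could decrease $x_b^j$ and increase $x_b^k$ by the same small amount.
\end{enumerate}
Since some demand is not met, $u_b=x_b<\Lambda$. So $J_b$ is followed in $\G_b$ by another interval. Replace $J_b$ by this interval, and denote the new box by $\JJ'=([\ell'_a,u'_a])_{a\in A}$.

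We check that $\xx\in Q(\JJ')$. The bounds on the loads hold, since $x_b=u_b=\ell'_b$ by~(i). No upper endpoint has decreased, so a pair $(a,j)$ with $a\neq b$ that was admissible remains admissible. Finally, if $x_b^j>0$, then~(ii) gives
$$c_b^j(\ell'_b)=c_b^j(u_b)\leq c_a^j(u_a)\leq c_a^j(u'_a)\quad\text{for all }a\in A,$$
so $(b,j)$ is admissible for $\JJ'$. We can therefore start the next iteration from $\JJ'$.

Each iteration but the last moves one interval to the right. Hence there are at most $n-m+1\leq n$ iterations. Each of them makes $O(m|K|)$ comparisons to find the arcs $b(k)$ and the admissible pairs.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rounds}}\label{subsec:rounds}

An interval is \emph{dyadic of depth $j$} if it has the form $[i2^{-j}\Lambda,(i+1)2^{-j}\Lambda]$, with integers $j\geq0$ and $0\leq i<2^j$. All intervals created by Algorithm~\ref{algo:refine} are dyadic.

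\begin{proof}[Proof of Proposition~\ref{prop:rounds}]
Regular costs are continuous on $[0,\Lambda]$, so there is an equilibrium $\bar\xx$. We fix it for the whole proof. Set $T=\log_2(4(2\Gamma)^{m-1}\Lambda/\varepsilon)$. Call a pair $(a,J)$ \emph{useful} if $a$ is an arc, $J$ is a dyadic interval of depth less than $T$, and $\dist(\bar x_a,J)\leq|J|$.

An interval $[iw,(i+1)w]$ is within distance $w$ of $\bar x_a$ only if $\bar x_a/w-2\leq i\leq\bar x_a/w+1$. There are thus at most four useful pairs for each arc and each depth, and at most $4m\lceil T\rceil$ in total.

Consider a round in which the algorithm does not stop. Its box satisfies $\|\JJ\|>\varepsilon$. By Proposition~\ref{prop:near}, there is an arc $a$ with $\dist(\bar x_a,J_a)\leq|J_a|$ and $|J_a|>2^{-T}\Lambda$. In other words, $(a,J_a)$ is useful. The interval $J_a$ is halved in this round, and never belongs to $\G_a$ again. Distinct rounds therefore give distinct useful pairs, and there are at most $4m\lceil T\rceil+1=R$ rounds.

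At the start of round $r$, each $\G_a$ has $r$ intervals, all of depth less than $r$. The remaining claims follow from this and from Proposition~\ref{prop:coarse}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:round}}\label{subsec:round}

\begin{proof}
Let $S=\{(a,k):\ x_a^k>0\}$. Consider the following linear program in the $N$ variables $y_a^k$ and $\eta$, where $y_a$ stands for $\sum_{k\in K}y_a^k$.
$$\begin{array}{rll}
\min&\eta\\[2pt]
\text{s.t.}&\sum_{a\in A}y_a^k=d^k&k\in K\\[2pt]
&\alpha_a^ky_a+\beta_a^k\leq\alpha_b^ky_b+\beta_b^k+\eta\qquad&(a,k)\in S,\ b\in A\\[2pt]
&y_a^k=0&(a,k)\notin S\\[2pt]
&y_a^k\geq0,\ \eta\geq0&a\in A,\ k\in K.
\end{array}$$
By~\eqref{eq:approx}, it is feasible and its value is less than $(NU)^{-N}$. The feasible set lies in the nonnegative orthant, so the value is attained at a vertex. This vertex solves a nonsingular $N\times N$ system with an integer right-hand side and with integer coefficients of absolute value at most $U$. By Cramer's rule, the value is a fraction whose denominator is at most $N!\,U^N\leq(NU)^N$. It is therefore zero, and every optimal solution is an equilibrium.
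\end{proof}

\subsection{Arbitrary cost functions}\label{subsec:general}

With general costs, the equilibrium loads can be irrational, and we have to accept an approximation. No regularity is needed, because each cost can be replaced by its rank. We assume only that an oracle compares $c_a^k(x)$ with $c_b^k(y)$, given a class $k$, two arcs $a,b$, and two rational numbers $x,y$.

\begin{theorem}\label{thm:general}
Consider parallel links with arbitrary nondecreasing costs, and let $\varepsilon\in(0,\Lambda]$ be rational. A multiflow $\xx$ such that
$$x_a^k>0\quad\Longrightarrow\quad c_a^k\big(\max\{0,x_a-\varepsilon\}\big)\leq c_b^k(x_b+\varepsilon)\ \text{ for all }b\in A$$
can be computed in time polynomial in $m$, $|K|$, and the binary sizes of $\varepsilon$ and of the demands.
\end{theorem}

\begin{proof}
Let $n$ be the smallest power of two such that $h=\Lambda/n$ is at most $\varepsilon$. For each class $k$, order the pairs $(a,j)\in A\times\{0,\ldots,n\}$ by increasing value of $c_a^k(jh)$. Break ties by increasing $j$, and then by a fixed order on $A$. Let $r_a^k(j)\in\{1,\ldots,m(n+1)\}$ be the rank of $(a,j)$. It is strictly increasing in $j$. For each arc $b$, the number of pairs $(b,j')$ that precede $(a,j)$ can thus be found by binary search. Hence $r_a^k(j)$ can be computed with $O(m\log(2n))$ calls to the oracle.

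Let $\tilde c_a^k$ be the function on $[0,\Lambda]$ that takes the value $r_a^k(j)$ at $jh$ and is affine between consecutive multiples of $h$. Its slopes lie between $1/h$ and $m(n+1)/h$, so the costs $\tilde c_a^k$ are $m(n+1)$-regular. Run Algorithm~\ref{algo:refine} with these costs and with precision $h$. By Proposition~\ref{prop:rounds}, there are $O(m^2\log(2mn))$ rounds, and the running time is polynomial.

Let $(\JJ,\xx)$ be the output. Each $J_a$ is dyadic and has length at most $h$, so it lies in an interval $[j_ah,(j_a+1)h]$ with $j_a\in\{0,\ldots,n-1\}$. If $x_a^k>0$, then for every arc $b$ we have
$$r_a^k(j_a)\leq\tilde c_a^k(\ell_a)\leq\tilde c_b^k(u_b)\leq r_b^k(j_b+1),$$
and thus $c_a^k(j_ah)\leq c_b^k((j_b+1)h)$. We conclude with $j_ah\geq\max\{0,x_a-\varepsilon\}$ and $(j_b+1)h\leq x_b+\varepsilon$.
\end{proof}

\begin{remark}
If the costs are $L$-Lipschitz on $[0,2\Lambda]$, every class in the multiflow of Theorem~\ref{thm:general} uses only arcs whose cost is within $2L\varepsilon$ of the minimum. This covers the polynomial cost functions used in traffic assignment. Combined with Proposition~\ref{prop:round}, it also shows that Theorem~\ref{thm:parallel} remains true if some slopes $\alpha_a^k$ are zero.
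\end{remark}

\section{PPAD-completeness on three vertices}\label{sec:hard}

\subsection{The reduction}\label{subsec:reduction}

On parallel links, a player who leaves an arc moves to a single other arc. If a two-arc path competes with a direct arc, the player may move to two arcs at once. This lets us duplicate and negate signals, and hence simulate circuits. We first isolate the systems of equations that arise in this way. For a real number $y$, write $\tr{y}=\min\{1,\max\{0,y\}\}$.

A \emph{colored system} consists of a finite set $K$ of \emph{variables}, a color $\col(k)\in\{1,2,3\}$ and an integer \emph{threshold} $\theta_k\geq0$ for each variable $k$, and a set of \emph{wires} $j\to k$ between variables. We require that the two ends of a wire have different colors, and that two wires leaving the same variable end at different colors.

Given $\zz\in[0,1]^K$, a wire $j\to k$ \emph{carries} the value $1-z_j$ if $\{\col(j),\col(k)\}=\{1,2\}$, and the value $z_j$ otherwise. Let $I_k(\zz)$ be the sum of the values carried by the wires entering $k$. The vector $\zz$ is a \emph{$\delta$-solution} if
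$$\left|z_k-\tr{I_k(\zz)-\theta_k}\right|\leq\delta\quad\text{for all }k\in K.$$

\begin{proposition}\label{prop:system}
Given a colored system and a rational $\delta\in(0,1]$, it is PPAD-hard to compute a $\delta$-solution.
\end{proposition}

\begin{proposition}\label{prop:embed}
Let $H$ be a simple directed graph that is not unipathic. Given a colored system and a rational $\delta\in(0,1]$, we can build in polynomial time an instance with affine costs and skeleton $H$, such that a $\delta$-solution can be read from any of its equilibria. All classes of this instance have unit demand, the same origin, and the same destination.
\end{proposition}

Since the problem belongs to PPAD, the two propositions prove our second main result.

\begin{theorem}\label{thm:hard}
Let $H$ be a simple directed graph that is not unipathic. The Multiclass Network Equilibrium Problem with affine costs is PPAD-complete on the graphs with skeleton $H$, even if all classes have unit demand, the same origin, and the same destination. In particular, it is PPAD-complete on the graphs with three vertices $s,v,t$ and three bundles $(s,v)$, $(v,t)$, $(s,t)$.
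\end{theorem}

\subsection{Preliminaries on \textsc{Pure-Circuit}}

An instance of \textsc{Pure-Circuit} is a finite set of nodes together with a set of gates. Each gate involves three distinct nodes $u,v,w$, and each node is an output of exactly one gate. A solution gives each node a value in $\{0,1,\bot\}$ so that all gates are satisfied. There are two types of gates.
\begin{itemize}
\item A \textsf{NOR} gate has inputs $u,v$ and output $w$. If both inputs have value $0$, the output must have value $1$. If some input has value $1$, the output must have value $0$.
\item A \textsf{PURIFY} gate has input $u$ and outputs $v,w$. At least one output must have a value in $\{0,1\}$. If the input has a value in $\{0,1\}$, both outputs must have this value.
\end{itemize}
\citet{DFHM24} proved that computing a solution is PPAD-complete.

\subsection{Proof of Proposition~\ref{prop:system}}

\begin{proof}
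Take an instance of \textsc{Pure-Circuit} with $n$ nodes, and set $\delta=1/(1000n)$. Each node becomes a variable of color $3$. We want these variables to satisfy approximately the equations
\begin{equation}\label{eq:gates}
\begin{array}{ll}
z_w=\tr{3(1-z_u)+3(1-z_v)-4}&\text{for each \textsf{NOR} gate,}\\[4pt]
z_v=\tr{4z_u-1}\quad\text{and}\quad z_w=\tr{4z_u-2}\qquad&\text{for each \textsf{PURIFY} gate.}
\end{array}
\end{equation}
Accordingly, the output of a \textsf{NOR} gate gets threshold $4$, and requests three negated copies of each input. The outputs $v$ and $w$ of a \textsf{PURIFY} gate get thresholds $1$ and $2$, and each of them requests four plain copies of the input.

Let $u$ be a node of which $r\geq1$ copies are requested in total. There are at most $n$ gates, so $r\leq8n$. We supply the copies through new variables, each with threshold $0$ and a single entering wire. First create a chain
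$$u=p_1\to q_1\to p_2\to q_2\to\cdots\to q_{r-1}\to p_r,$$
where the $p_i$ have color $3$ and the $q_i$ have color $1$. For each $i\leq r$, add a variable $y_i$ of color $2$ and a wire $p_i\to y_i$. If the $i$th request is for a plain copy, add a wire from $y_i$ to the requesting node. If it is for a negated copy, add a variable $y'_i$ of color $1$, a wire $y_i\to y'_i$, and a wire from $y'_i$ to the requesting node.

Every wire joins different colors. Only the $p_i$ can have two leaving wires, and these end at the colors $1$ and $2$. We have thus built a colored system, of polynomial size.

Let $\zz$ be a $\delta$-solution. The value of each new variable is within $\delta$ of the value carried by its entering wire. The only wires that negate their value are the wires $y_i\to y'_i$. Hence the wire serving the $i$th request carries $z_u$ or $1-z_u$, as requested, up to an error of $2i\delta\leq16n\delta$. At most six wires enter a node, and $y\mapsto\tr{y}$ is $1$-Lipschitz. So each equation in~\eqref{eq:gates} holds up to an error of $96n\delta+\delta\leq1/10$.

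Give a node $u$ the value $0$ if $z_u\leq1/10$, the value $1$ if $z_u\geq9/10$, and the value $\bot$ otherwise. A node then has value $0$ or $1$ whenever the right-hand side of its equation is equal to $0$ or $1$, respectively. We check that all gates are satisfied.

For a \textsf{NOR} gate, the right-hand side is $\tr{2-3z_u-3z_v}$. It equals $1$ if $z_u,z_v\leq1/10$, and it equals $0$ if $z_u\geq9/10$ or $z_v\geq9/10$.

For a \textsf{PURIFY} gate, both right-hand sides equal $0$ if $z_u\leq1/10$, and both equal $1$ if $z_u\geq9/10$. Moreover, $v$ has value $1$ if $z_u\geq1/2$, and $w$ has value $0$ if $z_u\leq1/2$. So at least one output has a value in $\{0,1\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:embed}}

\begin{proof}
Take two distinct paths of $H$ with the same ends. Let $s$ be the last vertex of their common initial part, and let $t$ be the first vertex after $s$ on the first path that also lies on the second one. The two subpaths from $s$ to $t$ are distinct and internally vertex-disjoint. Since $H$ is simple, one of them has at least two arcs. Call it $P$, and call the other one $Q$. Choose two distinct arcs $e_1,e_2$ of $P$ and an arc $e_3$ of $Q$.

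We build $D=(V,A)$ from $H$ by replacing each $e_i$ with a bundle. This bundle contains an arc $a_k$ for every variable $k$ of color $i$, and one spare arc $o_i$. Each variable $k\in K$ is also a class, with origin $s$, destination $t$, and demand $1$. For $i\in\{1,2,3\}$, we select for class $k$ one arc in the bundle of $e_i$:
$$g_i(k)=\begin{cases}
a_k&\text{if }\col(k)=i,\\
a_j&\text{if there is a wire $k\to j$ with }\col(j)=i,\\
o_i&\text{otherwise.}
\end{cases}$$
The two requirements on the wires make this well defined. Consider the path of $D$ that follows $P$ through $g_1(k)$ and $g_2(k)$, and the one that follows $Q$ through $g_3(k)$. Let $R_k$ be the one that contains $a_k$, let $R'_k$ be the other one, and let $a'_k$ be any arc of $R'_k$. With $\eta=\delta/(|K||V|)$, define
$$c_a^k(x)=\begin{cases}
x&\text{if }a=a_k,\\
\eta x+\theta_k+1&\text{if }a=a'_k,\\
\eta x&\text{if $a$ is any other arc of $R_k$ or $R'_k$,}\\
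\eta x+|K|+2&\text{otherwise.}
\end{cases}$$

Let $\xx$ be an equilibrium. All loads are at most $|K|$, so the terms $\eta x_a$ along any path add up to at most $\delta$. In particular, $R_k$ costs at most $|K|+1$ to class $k$. Any $s$-$t$ path other than $R_k$ and $R'_k$ has an arc outside these two paths, and costs at least $|K|+2$. Class $k$ therefore sends some amount $z_k\in[0,1]$ on $R'_k$, and the amount $1-z_k$ on $R_k$. Note that $z_k=x_{a'_k}^k$.

Apart from $k$, the classes that can use $a_k$ are the classes $j$ with a wire $j\to k$. For such a class, $a_k$ lies on $R_j$ if $\{\col(j),\col(k)\}=\{1,2\}$, and on $R'_j$ otherwise. So the amount that $j$ sends through $a_k$ is the value carried by the wire $j\to k$, and
$$x_{a_k}=1-z_k+I_k(\zz).$$
For class $k$, the cost of $R_k$ minus the cost of $R'_k$ is thus
$$\Delta_k=I_k(\zz)-\theta_k+\xi_k-z_k\qquad\text{for some }\xi_k\in[-\delta,\delta].$$
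At equilibrium, $z_k>0$ implies $\Delta_k\geq0$, and $z_k<1$ implies $\Delta_k\leq0$. These two conditions say exactly that $z_k=\tr{I_k(\zz)-\theta_k+\xi_k}$. Hence $\zz$ is a $\delta$-solution.
\end{proof}

\section{A dichotomy}\label{sec:dichotomy}

\begin{theorem}\label{thm:dichotomy}
The Multiclass Network Equilibrium Problem with affine costs is polynomially solvable on the graphs whose skeleton is unipathic, with no bound on the number of vertices or of classes. For every other skeleton $H$, it is PPAD-complete on the graphs with skeleton $H$.
\end{theorem}

\begin{proof}
The second claim is Theorem~\ref{thm:hard}. For the first one, suppose that the skeleton is unipathic. Each class $k$ then has a unique $s^k$-$t^k$ path in the skeleton. Its paths in $D$ are obtained by choosing one arc in each bundle along this path, and such a path is cheapest if and only if each chosen arc is cheapest in its bundle.

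Each bundle, together with the classes that cross it, forms a parallel-link instance. We solve these instances separately by Theorem~\ref{thm:parallel}. Each class sends its whole demand through each of its bundles, and uses only cheapest arcs there. The solutions therefore form together an equilibrium on $D$.
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $p\geq2$ and $q\geq1$ be integers or $\infty$. Restrict the Multiclass Network Equilibrium Problem with affine costs to the instances with at most $p$ vertices and at most $q$ classes. It is polynomially solvable if $p=2$, if $q=1$, or if $p$ and $q$ are both finite. It is PPAD-complete in all other cases.
\end{corollary}

\begin{proof}
A skeleton on two vertices is unipathic, so the case $p=2$ follows from Theorem~\ref{thm:dichotomy}. For $q=1$, the equilibrium is the optimum of a convex quadratic program \citep{BMW56}, which can be solved exactly in polynomial time \citep{KTK79}. The case where $p$ and $q$ are finite is the theorem of \citet{MP19}. Two cases remain. If $p\geq3$ and $q=\infty$, we apply Theorem~\ref{thm:hard}. If $p=\infty$ and $q\geq2$, we apply the two-class reduction of \citet{KW20}.
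\end{proof}

\end{document}
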